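\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R^{n+1}_+}
\newcommand{\Heat}{\mathsf{H}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\capa}{\mathrm{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semilinear heat equations via Hardy's inequality]{Optimal global existence for semilinear heat equations via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Cauchy problem
\begin{equation*}
\begin{cases}
\partial_tu-\Delta u=|u|^{b-1}u \quad \text{in } \R^n\times(0,\infty),\\
u(\cdot,0)=u_0 \quad \text{in } \R^n,
\end{cases}
\end{equation*}
with $b>1+2/n$. Diebou and Phuc recently showed that a global solution exists when the distribution $u_0$ is small in a space $Z$ defined by a parabolic capacity, that this solution inherits any $L^a$ integrability of $u_0$, $1<a<\infty$, and that the datum of every nonnegative global solution lies in $Z$. We give a short elementary proof of their theorem. The parabolic Riesz potential is replaced by an operator that first integrates in time and then averages in space. For this operator, Hardy's inequality does the work previously done by singular integrals and nonlinear potential theory.
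\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global in time solutions of the semilinear problem
\begin{equation}\label{Cauchy}
\begin{cases}
\partial_tu-\Delta u=F(u):=|u|^{b-1}u \quad \text{in } \Rp=\R^n\times(0,\infty),\\
u(\cdot,0)=u_0 \quad \text{in } \R^n,
\end{cases}
\end{equation}
where $n\geq1$ and $b$ exceeds the Fujita exponent $1+2/n$ (see \cite{Fuj}).

For $u_0\in L^a(\R^n)$ with $n(b-1)/2\leq a<\infty$, Weissler \cite{Wei} constructed a local solution in the class
\begin{equation}\label{Wclass}
C([0,T],L^a(\R^n))\cap L^\infty_{\rm loc}((0,T],L^\infty(\R^n)).
\end{equation}
By a theorem of Brezis and Cazenave \cite{BC} (see also \cite[Section 15]{QS}), for such $a$ this class contains at most one solution with a given datum. It is called Weissler's solution. Global existence is known for data that are small in various scale invariant spaces, such as Besov--Morrey spaces \cite{KY}, Morrey spaces \cite{Sou}, and spaces of measures dominated by a capacity \cite{Ng}. On the other hand, smallness in certain critical Besov spaces does not prevent blowup \cite{BCo}. For nonnegative data, solvability was characterized by a duality criterion in \cite{BP}. For bounded nonnegative data, Takahashi \cite{Tak} recently found an explicit norm that separates global existence from blowup.

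Diebou and Phuc \cite{DP} introduced a space of sign-changing distributions which is optimal for nonnegative data, and used it to settle an endpoint question of \cite{BCo}. To describe it, we fix the exponents
$$p=b'=\frac{b}{b-1},\qquad \gamma=\frac1{b-1}=p-1.$$
The capacity $\capa=\capa_{2,1,p}$ of a compact set $E\subset\R^{n+1}$ is
$$\capa(E)=\inf_\Phi\iint_{\R^{n+1}}\big(|\partial_t\Phi|^p+|D_x^2\Phi|^p\big)\,dxdt.$$
The infimum is over the functions \emph{admissible} for $E$, that is, $\Phi\in C_c^\infty(\R^{n+1})$ with $0\leq\Phi\leq1$ and $\Phi=1$ near $E$. For a measurable function $\nu\geq0$ on $\Rp$, let $[\nu]\in[0,\infty]$ be the least constant such that
$$\iint_E\nu\,dxdt\leq[\nu]\,\capa(E)\qquad\text{for all compact }E\subset\Rp.$$
The spaces $Y$ and $X$ of functions on $\Rp$, and the space $Z=Z_{b,b'}(\R^n)$ of tempered distributions, are defined by the norms
\begin{gather*}
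\|u\|_Y=\big[|u|^b\big]^{1/b},\qquad
\|u\|_X=\sup_{t>0}t^\gamma\|u(t)\|_{L^\infty}+\|u\|_Y,\\
\|u_0\|_Z=\|e^{t\Delta}u_0\|_Y.
\end{gather*}

We work with the two operators
$$\Heat\nu(t)=\int_0^te^{(t-s)\Delta}\nu(s)\,ds,\qquad
\Av\nu(t)=P_t*\int_0^t\nu(s)\,ds,$$
where $P_t(x)=t^{-n/2}e^{-|x|/\sqrt t}$. A \emph{mild solution} of \eqref{Cauchy} is a function with $u=e^{t\Delta}u_0+\Heat(F(u))$ a.e., the integral converging absolutely. A \emph{weak solution} is a function $u\in L^b_{\rm loc}(\Rp)$ that satisfies the equation in $\mathcal D'(\Rp)$ and such that $u(t)\to u_0$ in $\mathcal D'(\R^n)$ as $t\to0$ outside a null set of times. Our aim is a simple proof of the following result.

\begin{theorem}\label{main}
Let $b>1+\frac2n$. There are positive constants $\varepsilon,\delta,C$, depending only on $n$ and $b$, with the following properties.

{\rm(i)} If $u_0\in\mathcal S'(\R^n)$ and $\|u_0\|_Z\leq\varepsilon$, then \eqref{Cauchy} has exactly one mild solution with $\|u\|_X\leq\delta$. It satisfies $\|u\|_X\leq C\|u_0\|_Z$, $u(t)\to u_0$ in $\mathcal S'(\R^n)$ as $t\to0$, and
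\begin{equation}\label{pointwise}
|u-U|\leq C\,\Av(|U|^b),\qquad\text{where } U(t)=e^{t\Delta}u_0.
\end{equation}

{\rm(ii)} If moreover $u_0\in L^a(\R^n)$, $1<a<\infty$, then $u\in C([0,\infty),L^a(\R^n))$ and $\sup_{t}\|u(t)\|_{L^a}\leq C(n,b,a)\|u_0\|_{L^a}$. When $a\geq n(b-1)/2$, $u$ is Weissler's solution.

{\rm(iii)} Conversely, if $u_0$ is a nonnegative distribution and \eqref{Cauchy} has a nonnegative mild or weak solution $u\in L^b_{\rm loc}(\Rp)$, then $u_0\in Z$ and $\|u_0\|_Z\leq C$.
\end{theorem}

Here and below, $M\lesssim N$ means $M\leq CN$ with $C=C(n,b)$.

\begin{remark}
Theorem \ref{main} contains Theorem 1.1 of \cite{DP} together with its detailed forms, Theorems 4.9 and 4.11 there. Indeed, for $0<s<t$ we have $P_t(x)\lesssim(t-s+|x|^2)^{-n/2}$, which is the kernel of the parabolic Riesz potential $\mathbb I_2$. Thus \eqref{pointwise} implies the bound $|u|\leq|U|+C\,\mathbb I_2(|U|^b)$ of \cite{DP}. Part {\rm(ii)} is slightly stronger than its counterpart in \cite{DP}, where continuity at $t=0$ is obtained for $a\geq n(b-1)/2$. The embeddings of classical spaces into $Z$ are separate results of \cite{DP} and are not discussed here.
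\end{remark}

The proof in \cite{DP} first shows that $\capa$ is equivalent to the capacity of $\mathbb I_2$, by Calder\'on--Zygmund theory and the maximal theorem. It then quotes from \cite{Ng} the parabolic version of the Maz'ya--Verbitsky characterization of trace inequalities \cite{MV}. The converse rests on the criterion of \cite{BP} and on a computation of the capacity of subsets of $\{t=0\}$.

We need none of these results. Since $|U|^b$ is subcaloric, $\Heat(|U|^b)$ is controlled by $\Av(|U|^b)$. The adjoint of $\Av$ has the form $\int_t^\infty P_s*f(s)\,ds$, and its kernel has no singularity at $s=t$. Once the profile of $P_s$ is smoothed, two space derivatives cost only a factor $1/s$, which Hardy's inequality absorbs. This gives a trace inequality directly from the definition of $\capa$. One application of H\"older's inequality turns it into an explicit majorant for the Picard iterates. Beyond textbook facts, the only result we quote is the uniqueness in the class \eqref{Wclass}. As in \cite{DP}, it serves only to identify $u$ with Weissler's solution.

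Several ingredients are borrowed. Smooth truncation at dyadic levels is the method of Maz'ya and Adams \cite{Maz,Ad}, and our gradient bound in \eqref{derivs} stands in for Hedberg's inequality \cite{Hed}. Solving a superlinear equation through a pointwise inequality such as \eqref{key} is the scheme of Kalton and Verbitsky \cite{KV}, used for parabolic problems in \cite{Ng,LR18,DP}. Lemma \ref{test} is the classical test function argument (cf.\ \cite{BP,AP}). An operator of the form $e^{t\Delta}\int_0^t$ occurs in the proof of the Koch--Tataru theorem \cite{KT} (see \cite[Chapter 16]{LR02}). The Gaussian analogue of the function $\psi(\cdot,0)$ of Lemma \ref{trace} appears in \cite{Tak}, which also argues by test functions and supersolutions. Finally, the interpolation step in the proof of (ii) comes from \cite[Lemma 4.10]{DP}.

\section{Capacities and potentials}

Double integrals are over $\Rp$ with respect to Lebesgue measure, unless a domain is shown.

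\subsection{Two capacitary inequalities}
We begin with the trace inequality. Let
$$K_s(x)=s^{-n/2}\exp\Big(-\frac1p\sqrt{1+|x|^2/s}\Big),\qquad s>0.$$
The $L^1$ norm of $K_s$ does not depend on $s$. Since $\sqrt{1+|x|^2}$ has bounded first and second derivatives,
\begin{equation}\label{Kder}
|\nabla K_s|\lesssim s^{-1/2}K_s,\qquad|D^2K_s|\lesssim s^{-1}K_s.
\end{equation}

\begin{lemma}\label{trace}
Let $0\leq f\in C_c^\infty(\Rp)$ and $\psi(t)=\int_t^\infty K_s*f(s)\,ds$. Then for every $\nu\geq0$ with $[\nu]<\infty$,
$$\iint\psi^p\,\nu\lesssim[\nu]\iint f^p.$$
\end{lemma}

\begin{proof}
Put $g(s)=K_s*f(s)$ and
$$h(t)=\int_t^\infty g(s)\,\frac{ds}s=\int_1^\infty g(\lambda t)\,\frac{d\lambda}\lambda.$$
Minkowski's inequality, applied to the last integral, gives Hardy's inequality $\|h\|_{L^p(\Rp)}\leq p\|g\|_{L^p(\Rp)}$. Also $\|g\|_{L^p(\Rp)}\lesssim\|f\|_{L^p(\Rp)}$ by Young's inequality. By \eqref{Kder} and the Cauchy--Schwarz inequality,
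\begin{equation}\label{derivs}
|\partial_t\psi|=g,\qquad|D_x^2\psi|\lesssim h,\qquad
|\nabla_x\psi|^2\lesssim\Big(\int_t^\infty g(s)\,\frac{ds}{\sqrt s}\Big)^2\leq\psi h.
\end{equation}

The function $\psi$ does not depend on $t$ for small $t$. Hence its even extension in $t$ is smooth on $\R^{n+1}$, and it tends to zero at infinity. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. For $j\in\mathbb Z$, the function $\Phi_j=\chi(2^{-j}\psi)$ is admissible for every compact subset of the open set $O_j=\{\psi>2^j\}\cap\Rp$. In $\Rp$ its derivatives vanish outside $S_j=\{2^{j-1}<\psi<2^j\}\cap\Rp$, and on $S_j$ we get from \eqref{derivs}
$$|\partial_t\Phi_j|+|D_x^2\Phi_j|\lesssim2^{-j}\big(|\partial_t\psi|+|D_x^2\psi|\big)+2^{-2j}|\nabla_x\psi|^2\lesssim2^{-j}(g+h).$$
As $\Phi_j$ is even in $t$ and the sets $S_j$ are disjoint, it follows that
\begin{equation*}
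\iint\psi^p\nu\lesssim\sum_j2^{jp}\iint_{O_j}\nu\lesssim[\nu]\sum_j\iint_{S_j}(g+h)^p\lesssim[\nu]\iint f^p.\qedhere
\end{equation*}
\end{proof}

The next lemma produces capacitary bounds. It will be used for both directions of Theorem \ref{main}.

\begin{lemma}\label{test}
Let $\theta>0$ and $V,W\in L^b_{\rm loc}(\Rp)$. Suppose that $0\leq V\leq\theta W$ and $(\partial_t-\Delta)V=W^b$ in $\mathcal D'(\Rp)$. Then $\|W\|_Y\lesssim\theta^\gamma$.
\end{lemma}

\begin{proof}
Let $E\subset\Rp$ be compact and let $\Phi$ be admissible for $E$. Take a smooth nondecreasing $\eta=\eta(t)$, $0\leq\eta\leq1$, which vanishes near $t=0$ and equals $1$ on $E$. Set $m=\lceil p\rceil$ and $\zeta=\eta\Phi^m\in C_c^\infty(\Rp)$. In $(-\partial_t-\Delta)\zeta$, the terms containing $\eta'$ and $|\nabla_x\Phi|^2$ are nonpositive. Since $m-1\geq m/b$, we obtain
$$(-\partial_t-\Delta)\zeta\leq m\,\eta\,\Phi^{m-1}|\partial_t\Phi+\Delta\Phi|\leq m\,\zeta^{1/b}|\partial_t\Phi+\Delta\Phi|.$$
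Thus, by H\"older's inequality,
$$\iint W^b\zeta=\iint V(-\partial_t-\Delta)\zeta\leq m\theta\Big(\iint W^b\zeta\Big)^{1/b}\|\partial_t\Phi+\Delta\Phi\|_{L^p}.$$
The left-hand side is finite, so $\iint_EW^b\leq(m\theta)^p\|\partial_t\Phi+\Delta\Phi\|_{L^p}^p$. Taking the infimum over $\Phi$ gives $[W^b]\lesssim\theta^p=\theta^{b\gamma}$.
\end{proof}

\subsection{The potential $\Av$}
We record three simple facts. First, translations and parabolic dilations of a fixed cut-off function give
\begin{equation}\label{box}
\int_0^{r^2}\!\!\int_{B_r(x)}\nu\,dyds\lesssim[\nu]\,r^{n+2-2p}=[\nu]\,r^{n-2\gamma},\qquad x\in\R^n,\ r>0.
\end{equation}
Second, the heat kernel $G_\tau(x)=(4\pi\tau)^{-n/2}e^{-|x|^2/(4\tau)}$ satisfies
\begin{equation}\label{GP}
G_\tau\lesssim P_t,\qquad t/2\leq\tau\leq t.
\end{equation}
Third, the form of $P_t$ shows that $w=\Av\nu$, with $\nu\geq0$, varies slowly:
\begin{equation}\label{slow}
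w(y,s)\leq(t/s)^{n/2}\,e^{|x-y|/\sqrt t}\,w(x,t),\qquad x,y\in\R^n,\ 0<s\leq t.
\end{equation}

The following estimate is the heart of the proof.

\begin{proposition}\label{potential}
Let $\nu\geq0$, $[\nu]<\infty$, and $w=\Av\nu$. Then $\|w\|_X\lesssim[\nu]$ and
\begin{equation}\label{key}
\Heat(w^b)\lesssim\Av(w^b)\lesssim[\nu]^{b-1}\,w\qquad\text{everywhere in }\Rp.
\end{equation}
\end{proposition}

\begin{proof}
Cover $\R^n$ by the cubes $x+\sqrt t\,(k+[0,1]^n)$, $k\in\mathbb Z^n$. By \eqref{box},
\begin{equation}\label{wsup}
w(x,t)\lesssim t^{-n/2}\sum_{k}e^{-|k|}\,[\nu]\,t^{n/2-\gamma}\lesssim[\nu]\,t^{-\gamma}.
\end{equation}

By \eqref{slow} with equal times, $w(\cdot,s)$ is comparable to $w(x,s)$ on $B_{\sqrt s}(x)$. Hence $w(s)^b\lesssim e^{s\Delta}(w(s)^b)$, and by \eqref{GP},
$$e^{(t-s)\Delta}(w(s)^b)\lesssim e^{t\Delta}(w(s)^b)\lesssim P_t*w(s)^b,\qquad0<s<t.$$
Integration in $s$ gives the first inequality in \eqref{key}.

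For the second one, fix $(x,t)\in\Rp$ and put
$$\omega(y,s)=P_t(x-y)^{1/b}\,\mathbf 1_{(0,t)}(s),$$
so that $\iint\omega^b\nu=w(x,t)$ and $\iint\omega^bw^b=\Av(w^b)(x,t)$. We claim that
\begin{equation}\label{move}
\omega(y,s)\,P_s(y-z)\lesssim\omega(z,\tau)\,K_s(y-z),\qquad0<\tau<s.
\end{equation}
This is trivial if $s\geq t$. If $s<t$, then $\omega(y,s)\leq e^{|y-z|/(b\sqrt s)}\omega(z,\tau)$ by the triangle inequality, and \eqref{move} follows because $1-1/b=1/p$. Now let $f$ and $\psi$ be as in Lemma \ref{trace}. Using \eqref{move}, Tonelli's theorem, H\"older's inequality, and that lemma, we find
\begin{align*}
\iint f\,\omega\,w&=\iint f(y,s)\int_0^s\!\!\int_{\R^n}\omega(y,s)P_s(y-z)\,\nu(z,\tau)\,dzd\tau\,dyds\\
&\lesssim\iint\psi\,\omega\,\nu
\leq\Big(\iint\psi^p\nu\Big)^{1/p}\Big(\iint\omega^b\nu\Big)^{1/b}\\
&\lesssim[\nu]^{1/p}\,\|f\|_{L^p}\,w(x,t)^{1/b}.
\end{align*}
By duality, $\iint\omega^bw^b\lesssim[\nu]^{b/p}w(x,t)$. As $b/p=b-1$, this proves \eqref{key}.

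Finally, $V=\Heat(w^b)$ is locally bounded in $\Rp$ by \eqref{key} and \eqref{wsup}. So Fubini's theorem applies and gives $(\partial_t-\Delta)V=w^b$ in $\mathcal D'(\Rp)$. Lemma \ref{test}, with $W=w$ and $\theta=C[\nu]^{b-1}$, yields $\|w\|_Y\lesssim[\nu]$. Together with \eqref{wsup}, this is the bound for $\|w\|_X$.
\end{proof}

\section{The Cauchy problem with nonnegative measure data}

The necessity of the condition $u_0\in Z$ requires only Lemma \ref{test} and the maximum principle.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
The nonnegative distribution $u_0$ is a Radon measure. Let $U(t)=G_t*u_0$, with values in $[0,\infty]$. We first check the standard fact that $U\leq u$ a.e.

For a mild solution this is obvious. In that case $U$ and $\Heat(u^b)$ are locally integrable, so $u$ also solves the equation in $\mathcal D'(\Rp)$ by Fubini's theorem.

For a weak solution, let $\varrho_\kappa$ be a smooth probability density with compact support in $B_\kappa(0)\times(\kappa,2\kappa)$, and set
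$$u_\kappa(x,t)=\iint u(x+y,t+s)\,\varrho_\kappa(y,s)\,dyds.$$
This function is smooth and nonnegative on $\R^n\times[0,\infty)$, and $(\partial_t-\Delta)u_\kappa\geq0$. Let $\varphi\in C_c^\infty(\R^n)$, $0\leq\varphi\leq1$. Since $e^{t\Delta}(\varphi u_\kappa(0))\to0$ as $|x|\to\infty$, uniformly for bounded $t$, the maximum principle on large cylinders gives $u_\kappa(t)\geq e^{t\Delta}(\varphi u_\kappa(0))$. As $\kappa\to0$, we have $u_\kappa\to u$ in $L^1_{\rm loc}(\Rp)$ and $u_\kappa(0)\to u_0$ in $\mathcal D'(\R^n)$. Thus $u\geq e^{t\Delta}(\varphi u_0)$ a.e., and we let $\varphi$ increase to $1$.

In both cases, Lemma \ref{test} with $V=W=u$ and $\theta=1$ now gives
$$\|U\|_Y\leq\|u\|_Y\lesssim1.$$
Since $u_0(B_1(x))\lesssim U$ on $B_1(x)\times(1/2,1)$, it follows from \eqref{box} that $u_0(B_1(x))\lesssim1$ for all $x$. Hence $u_0$ is tempered and $\|u_0\|_Z\lesssim1$.
\end{proof}

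\section{The Cauchy problem with distributional data}

In this section $u_0\in Z$, and we write
$$\sigma=\|u_0\|_Z,\qquad U(t)=e^{t\Delta}u_0,\qquad w=\Av(|U|^b).$$
Since $[|U|^b]=\sigma^b$, Proposition \ref{potential} gives
\begin{equation}\label{wbounds}
\|w\|_X\lesssim\sigma^b,\qquad\Heat(w^b)\lesssim\sigma^{b(b-1)}w.
\end{equation}
We use $w$ to build a majorant for the Picard iterates.

\begin{lemma}\label{majorant}
Let $\sigma>0$ and $W=|U|+\sigma^{1-b}w$. Then $\|W\|_X\lesssim\sigma$, and there is $C_0=C_0(n,b)$ such that
\begin{equation}\label{super}
\Heat(W^b)\leq C_0\,w\leq C_0\,\sigma^{b-1}W.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=|U|^b$. By Jensen's inequality, $\nu(t)\leq e^{(t-s)\Delta}\nu(s)$ for $0<s<t$. We apply this first between the times $s$ and $t$, and then between $s/2$ and $s$. In view of \eqref{GP}, we get
\begin{equation}\label{subcal}
t\,\nu(t)\leq\Heat\nu(t)\leq\int_0^te^{(t-s/2)\Delta}\nu(s/2)\,ds\lesssim w(t).
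\end{equation}
In particular $|U|^b\lesssim\sigma^bt^{-1-\gamma}=(\sigma t^{-\gamma})^b$ by \eqref{wbounds}. So $\|U\|_X\lesssim\sigma$, and therefore $\|W\|_X\lesssim\sigma$. Moreover, by \eqref{subcal} and \eqref{wbounds},
\begin{equation*}
\Heat(W^b)\lesssim\Heat\nu+\sigma^{b(1-b)}\Heat(w^b)\lesssim w.\qedhere
\end{equation*}
\end{proof}

We can now prove existence and uniqueness. Both use the inequality
\begin{equation}\label{Lip}
|F(\xi)-F(\xi')|\leq b\max(|\xi|,|\xi'|)^{b-1}|\xi-\xi'|,\qquad\xi,\xi'\in\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
$\bullet$ {\bf Existence.} If $\sigma=0$, then $u_0=0$ and we take $u=0$. Let $0<\sigma\leq\varepsilon\leq1$, where $b\,2^{b}C_0\,\varepsilon^{b-1}\leq1$. Define $v_0=0$ and $v_{k+1}=U+\Heat(F(v_k))$. We claim that
$$|v_{k+1}-v_k|\leq2^{-k}W,\qquad k\geq0.$$
This is clear for $k=0$. If it holds for all indices below $k$, then $|v_{k-1}|$ and $|v_k|$ are at most $2W$, and \eqref{Lip} and \eqref{super} give
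$$|v_{k+1}-v_k|\leq b\,2^{b-1}\,2^{1-k}\,\Heat(W^b)\leq2^{-k}W.$$
Thus $v_k$ converges pointwise to a function $u$ with $|u|\leq2W$, whence $\|u\|_X\lesssim\sigma$. By dominated convergence, $u=U+\Heat(F(u))$ everywhere. Also
$$|u-U|\leq2^b\,\Heat(W^b)\leq2^bC_0\,w,$$
which is \eqref{pointwise}.

To see that the datum is attained, let $\varphi(x)=(1+|x|)^{-n-1}$. Then $P_t*\varphi\lesssim\varphi$ for $t\leq1$, and $\varphi|U|^b$ is integrable on $\R^n\times(0,1)$ by \eqref{box}. Hence
$$\int_{\R^n}\varphi\,w(t)\,dx\lesssim\int_0^t\!\!\int_{\R^n}\varphi\,|U|^b\,dxds\to0\qquad\text{as }t\to0,$$
and \eqref{pointwise} shows that $u(t)\to u_0$ in $\mathcal S'(\R^n)$.

\smallskip
$\bullet$ {\bf Uniqueness.} Let $u,v$ be mild solutions with the same datum and with $\|u\|_X,\|v\|_X\leq\delta$. Put $d=|u-v|$ and $\mu=|F(u)-F(v)|$. By \eqref{Lip} and H\"older's inequality,
$$\mu\lesssim\delta^{b-1}\,d/t,\qquad[\mu]\lesssim\delta^{b-1}\|d\|_Y.$$
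We have $d\leq\Heat\mu$. Splitting this integral at $t/2$ and using \eqref{GP}, we obtain
\begin{equation}\label{split}
d(t)\lesssim\Av\mu(t)+\delta^{b-1}\int_{t/2}^te^{(t-s)\Delta}d(s)\,\frac{ds}s.
\end{equation}
For $\kappa>0$, let $q=\Av\mu+\kappa t^{-\gamma}$ and $M=\operatorname{ess\,sup}(d/q)$, which is finite since $d\in X$. By \eqref{slow}, for $t/2\leq s<t$,
$$e^{(t-s)\Delta}q(s)\lesssim q(t)\int_{\R^n}G_{t-s}(y)\,e^{|y|/\sqrt t}\,dy\lesssim q(t).$$
So \eqref{split} gives $M\lesssim1+\delta^{b-1}M$. If $\delta=\delta(n,b)$ is small, then $M\lesssim1$, and letting $\kappa\to0$ we find $d\lesssim\Av\mu$. By Proposition \ref{potential},
$$\|d\|_Y\lesssim[\mu]\lesssim\delta^{b-1}\|d\|_Y,$$
which forces $d=0$ for small $\delta$. We fix such a $\delta$ and then decrease $\varepsilon$, so that the solution constructed above satisfies $\|u\|_X\leq\delta$.
\end{proof}

It remains to prove persistence in $L^a$. Because of \eqref{pointwise}, this reduces to an estimate for $w$, which involves only the linear flow.

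\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Fix $r$ with $1<r<\min(a,b)$. Set $\beta=\gamma(r-1)>0$, so that $1-\beta=\gamma(b-r)$, and
$$\phi(s)=s^{1-\beta}\big\||U(s)|^b\big\|_{L^{a/r}}=\big\||U(s)|^r\,|s^\gamma U(s)|^{b-r}\big\|_{L^{a/r}}.$$
By Lemma \ref{majorant}, $|s^\gamma U(s)|\lesssim1$, and so $\phi(s)\lesssim\|u_0\|_{L^a}^r$. As $s\to0$, we have $U(s)\to u_0$ in $L^a$. Hence $|U(s)|^r\to|u_0|^r$ in $L^{a/r}$, while $s^\gamma U(s)\to0$ boundedly and in measure. By dominated convergence, $\phi(s)\to0$.

From $w\lesssim t^{-\gamma}$ we get $w^r\lesssim t^{-\beta}w$. Thus, by the inequalities of Young and Minkowski,
\begin{align*}
\|w(t)\|_{L^a}^r\lesssim t^{-\beta}\|w(t)\|_{L^{a/r}}
&\lesssim t^{-\beta}\int_0^t\big\||U(s)|^b\big\|_{L^{a/r}}\,ds\\
&=\int_0^1\lambda^{\beta-1}\phi(\lambda t)\,d\lambda.
\end{align*}
The last integral is at most $C\beta^{-1}\|u_0\|_{L^a}^r$ and tends to zero with $t$. By \eqref{pointwise}, it follows that $\sup_t\|u(t)\|_{L^a}\leq C(n,b,a)\|u_0\|_{L^a}$ and that $u(t)\to u_0$ in $L^a$ as $t\to0$.

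For $t\geq\tau>0$ we have
$$u(t)=e^{(t-\tau)\Delta}u(\tau)+\int_\tau^te^{(t-s)\Delta}F(u(s))\,ds,$$
where $\|F(u(s))\|_{L^a}\lesssim\tau^{-1}\|u(s)\|_{L^a}$ is bounded. The strong continuity of the heat semigroup and dominated convergence give $u\in C([\tau,\infty),L^a)$. Therefore $u\in C([0,\infty),L^a)$.

Since also $|u|\lesssim t^{-\gamma}$, the solution belongs to the class \eqref{Wclass} for every $T$. When $a\geq n(b-1)/2$, it is thus Weissler's solution.
\end{proof}

\end{document}
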